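\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bI}{\mathbb I}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\di}{\nabla\cdot}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\uu}{\mathbf u}
\newcommand{\mm}{\mathbf m}
\newcommand{\ww}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\HH}{\mathcal P}
\newcommand{\Tk}{\mathcal T_k}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
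\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Energy equalities without extra integrability of the velocity]{Energy equalities for compressible Navier-Stokes equations without extra integrability of the velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weak solution of the compressible Navier-Stokes equations with velocity in $L^2_tH^1_x$ satisfies the energy equality whenever its density, momentum, pressure and viscous stress are square integrable. In particular, a bounded density is enough, in every dimension, with vacuum and in Lipschitz domains. For the viscosity $\nu_0\vr$ and the pressure $\vr^\gamma$, we show that the global renormalized solutions of Lacroix-Violet and Vasseur satisfy the energy equality with no additional hypothesis, for all $\gamma>1$ in two dimensions and for $1<\gamma\le3$ in three. An example shows that the underlying kinetic energy balance fails for stresses in $L^q$, for any $q<2$.
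\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $d\ge2$, let $\Omega$ be the torus $\T^d$ or a bounded Lipschitz domain of $\R^d$, and put $Q=\Omega\times(0,T)$. We consider in $Q$ the compressible Navier-Stokes system
\begin{equation}\label{gNS}\tag{gcNS}
\begin{cases}
\pa_t\vr+\di(\vr\uu)=0,\\
\pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)+\na p(\vr)=\di\bS,\qquad \bS=\nu(\vr)\D\uu+\mu(\vr)(\di\uu)\bI,
\end{cases}
\end{equation}
and the inhomogeneous incompressible system
\begin{equation}\label{icNS}\tag{icNS}
\begin{cases}
\pa_t\vr+\di(\vr\uu)=0,\qquad \di\uu=0,\\
\pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)+\na P=\di(\nu(\vr)\D\uu),
\end{cases}
\end{equation}
with initial data $(\vr,\vr\uu)|_{t=0}=(\vr_0,\vr_0\uu_0)$, and with $\uu=0$ on $\pa\Omega$ if there is a boundary. Here $\vr\geq0$ is the density, $\uu$ the velocity, and $\D\uu$ the symmetric part of $\na\uu$. Besides the case of constant viscosities, an important special case of \eqref{gNS} is the degenerate system
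\begin{equation}\label{NS}\tag{cNSd}
\begin{cases}
\pa_t\vr+\di(\vr\uu)=0,\\
\pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)+\na\vr^\gamma=\nu_0\di(\vr\D\uu),
\end{cases}
\end{equation}
where $\nu_0>0$ and $\gamma>1$. For $d=\gamma=2$ it is the viscous shallow water system.

\medskip
Global weak solutions were constructed by P.-L. Lions \cite{L98} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for constant viscosities. For \eqref{NS} they were constructed, using the entropy of Bresch and Desjardins \cite{BD}, by Vasseur and Yu \cite{VY}, Li and Xin \cite{LX}, and Lacroix-Violet and Vasseur \cite{LV}. These constructions bound the energy, but leave open whether viscosity accounts for all the energy that is lost. For homogeneous incompressible fluids the classical sufficient conditions for this are $\uu\in L^4(Q)$, due to J.-L. Lions \cite{JLL}, and its extension by Shinbrot \cite{Shi}. Kukavica \cite{Kuk} showed that a locally square integrable pressure also suffices.

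\medskip
The compressible theory has followed the first of these two routes. It begins with Yu \cite{Yu}; see also \cite{ADSW,CLWX}. Nguyen, Nguyen and Tang \cite{NNT} proved the energy equality for \eqref{gNS}, on the torus and in $C^2$ domains, under three assumptions beyond the energy bounds. For $d=3$ these are
\begin{equation}\label{NNT}
0<c_1\le\vr\le c_2,\qquad \vr\in L^\infty(0,T;B^{1/2}_{12/5,\infty}),\qquad \uu\in L^4(Q).
\end{equation}
Wang and Ye \cite{WY} removed the Besov condition in the absence of vacuum. Ye, Wang and Wei \cite{YWW} allowed vacuum when $\vr$ is bounded and $\na\sqrt\vr,\uu\in L^4(Q)$. Ye, Wang and Yu \cite{YWY} gave criteria for unbounded densities. Recently Chen, Zhang, Zhang and Zheng \cite{CZZZ} obtained criteria of Shinbrot type for both constant and degenerate viscosities. In three dimensions, every criterion known to us asks more of the velocity than the energy provides.

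\medskip
We show that this extra information on the velocity is not needed. As in \cite{Kuk}, the decisive quantity is the pressure. If the momentum equation is tested with a truncation of the velocity, then convection makes no contribution to the integrated balance, and the truncation can be removed when the stress is in $L^2$. Truncations of the velocity were used for existence questions in \cite{VY,LV}, in the spirit of DiPerna and Lions \cite{DL}. The difficulty is to justify the computation for a rough density that may vanish, since the test function $(\vr\uu)^\eps/\vr^\eps$ of \cite{NNT} is then no longer controlled in $H^1$. We replace it by the solution of an obstacle problem weighted by $\vr$.

\medskip
Throughout, $\nu,\mu,p:[0,\infty)\to\R$ are continuous, $p$ is bounded from below, and $p(0)=0$. We write $\mm=\vr\uu$ and
\[
\HH(\vr)=\vr\int_1^\vr\frac{p(z)}{z^2}\,dz,\qquad K(t)=\int_\Omega\frac{|\mm|^2}{2\vr}(x,t)\,dx,\qquad E(t)=K(t)+\int_\Omega\HH(\vr)(x,t)\,dx.
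\]
Here $\HH(0)=0$. Where $\vr=0$, the quotient $|\mm|^2/\vr$ is $0$ if $\mm=0$ and $+\infty$ otherwise. Let $X=H^1(\T^d)$ or $X=H^1_0(\Omega)$, according to the domain.

\begin{definition}\label{def:weak}
A pair $(\vr,\uu)$ is a weak solution of \eqref{gNS} if
\begin{itemize}
\item[(i)] $\vr\ge0$, $\uu\in L^2(0,T;X)^d$, and $\vr,\ \vr|\uu|^2,\ p(\vr),\ \bS$ belong to $L^1(Q)$;
\item[(ii)] the equations hold in $\mathcal D'(Q)$;
\item[(iii)] $\vr$ and $\mm$ have representatives that lie in $L^1(\Omega)$ for every $t\in[0,T]$, are continuous from $[0,T]$ to $\mathcal D'(\Omega)$, and equal $\vr_0$ and $\vr_0\uu_0$ at $t=0$.
\end{itemize}
The same definition is used for \eqref{icNS} and for \eqref{general} below, with the corresponding stress and force in $L^1(Q)$. No energy inequality is assumed.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(\vr,\uu)$ be a weak solution of \eqref{gNS} with $E(0)<\infty$. If
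\begin{equation}\label{hyp}
\vr,\quad \vr\uu,\quad p(\vr),\quad \bS\ \in L^2(Q),
\end{equation}
then
\begin{equation}\label{EE}
E(t)+\int_0^t\!\int_\Omega\big(\nu(\vr)|\D\uu|^2+\mu(\vr)|\di\uu|^2\big)dxds=E(0)\qquad\forall\,t\in[0,T].
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
A weak solution of \eqref{gNS} with $E(0)<\infty$ satisfies \eqref{EE} in each of the following cases.
\begin{itemize}
\item[(i)] $\vr\in L^\infty(Q)$.
\item[(ii)] $\nu,\mu$ are bounded, $p(\vr)=\vr^\gamma$ with $\gamma\ge1$, $\sqrt\vr\,\uu\in L^\infty(0,T;L^2(\Omega))$, and $\vr\in L^{2\gamma}(Q)\cap L^q(Q)$, where $q=4$ if $d=3$, and $q>3$ is arbitrary if $d=2$.
\end{itemize}
Thus, for solutions of finite energy with constant viscosities, $\vr^\gamma\in L^2(Q)$ is by itself sufficient when $d=3$, $\gamma\ge2$, and when $d=2$, $\gamma>3/2$.
\end{corollary}

\begin{remark}
Of the conditions \eqref{NNT}, part (i) retains only $\vr\le c_2$. In \cite{NNT} the functions $\nu,\mu,p$ are given on $(0,\infty)$ only. They may be modified outside $[c_1,c_2]$ to fit our setting; this changes $\HH$ by a multiple of $\vr$, whose integral is conserved. Part (i) also contains the criteria quoted above that assume a bounded density and $\uu\in L^2(0,T;X)$. The latter assumption cannot simply be deleted: Huang and Zhou \cite{HZ} construct distributional solutions on $\T^d$, $d\geq3$, with $3/4\le\vr\le5/4$, which leave the state of rest.
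\end{remark}

For \eqref{NS} with vacuum the energy does not control $\uu$ in $H^1$, so Theorem \ref{thm:main} does not apply. We use instead the solutions of \cite{LV}. In the next definition $\bG$ plays the role of $\sqrt\vr\,\na\uu$, and $\bG^s$ is its symmetric part. We set $\uu=0$ and $\bG=0$ on $\{\vr=0\}$.

\begin{definition}\label{def:ren}
Let $\Omega=\T^d$ with $d\in\{2,3\}$. A pair $(\vr,\uu)$ is a renormalized solution of \eqref{NS} if
\begin{itemize}
\item[(i)] $\sqrt\vr\in L^\infty(0,T;H^1)$, $\vr^{\gamma/2}\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, $\sqrt\vr\,\uu\in L^\infty(0,T;L^2)$, and
\[
\na\mm=\sqrt\vr\,\bG+2\sqrt\vr\,\uu\otimes\na\sqrt\vr\qquad\text{for some }\bG\in L^2(Q);
\]
\item[(ii)] $\vr,\mm$ are weakly continuous from $[0,T]$ to $L^1(\Omega)$, take the initial data, and satisfy $\pa_t\vr+\di\mm=0$;
\item[(iii)] there is a constant $C$ such that, for every $\varphi\in C_c^\infty(\R^d)$, the distribution
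\[
R_\varphi=\pa_t(\vr\varphi(\uu))+\di(\vr\varphi(\uu)\uu)+\varphi'(\uu)\cdot\na\vr^\gamma-\nu_0\di\big(\sqrt\vr\,\bG^s\varphi'(\uu)\big)
\]
is a measure on $Q$ of total variation at most $C\|\varphi''\|_{L^\infty}$.
\end{itemize}
\end{definition}

By \cite[Theorem 1.1]{LV}, with zero capillarity and no sources, for every $\gamma>1$ and all data with
\begin{equation}\label{data}
\sqrt{\vr_0}\in H^1(\T^d),\qquad \vr_0\in L^\gamma(\T^d),\qquad \sqrt{\vr_0}\,\uu_0\in L^2(\T^d),
\end{equation}
there is a global weak solution of \eqref{NS} with the properties (i)--(iii) on every $[0,T]$.

\begin{theorem}\label{thm:deg}
Let $d=2$ and $\gamma>1$, or $d=3$ and $1<\gamma\le3$. Then every renormalized solution of \eqref{NS} satisfies
\begin{equation}\label{EEd}
E(t)+\nu_0\int_0^t\!\int_{\T^d}|\bG^s|^2dxds=E(0)\qquad\forall\,t\in[0,T].
\end{equation}
In particular, all data \eqref{data} admit a global weak solution satisfying the energy equality. If $d=3$ and $\gamma>3$, then \eqref{EEd} holds for every renormalized solution with $\vr\in L^{2\gamma-1}(Q)$.
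\end{theorem}

Theorem \ref{thm:main} rests on a balance of kinetic energy in which the form of the stress plays no role. It concerns the system
\begin{equation}\label{general}
\pa_t\vr+\di(\vr\uu)=0,\qquad \pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)=\di\bF+\bg .
\end{equation}

\begin{theorem}\label{thm:kin}
Let $(\vr,\uu)$ be a weak solution of \eqref{general} with $K(0)<\infty$. If $\vr,\vr\uu,\bF\in L^2(Q)$ and $(1+|\uu|)|\bg|\in L^1(Q)$, then
\begin{equation}\label{KE}
K(t)=K(0)+\int_0^t\!\int_\Omega\big(\bg\cdot\uu-\bF:\na\uu\big)dxds\qquad\forall\,t\in[0,T].
\end{equation}
In particular, a weak solution of \eqref{icNS} with $K(0)<\infty$, $\vr\in L^\infty(Q)$ and $P\in L^2(Q)$ satisfies $K(t)+\int_0^t\int_\Omega\nu(\vr)|\D\uu|^2dxds=K(0)$ for all $t\in[0,T]$.
\end{theorem}

The last assertion removes the lower bound on $\vr$ and the condition $\uu\in L^4(Q)$ from the corresponding theorem of \cite{NNT}. For constant density the criterion is that of \cite{Kuk}. The exponent $2$ for the stress in Theorem \ref{thm:kin} is optimal.

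\begin{theorem}\label{thm:sharp}
Let $1\le q<2$ and $\Omega=\{|x|<3\}\subset\R^3$. There are $0<T_*<T$ and a weak solution of \eqref{general} with
\[
0\le\vr\le1,\qquad \bF=-\Pi\,\bI\in L^q(Q),\qquad \bg=\vr\mathbf f,\qquad \sqrt\vr\,\mathbf f\in L^1(0,T;L^2(\Omega)),
\]
such that $\bF:\na\uu=0$ a.e. and $\int_\Omega\bg\cdot\uu\,dx=0$ for a.e. $t$, while $K$ is a positive constant on $[0,T_*)$ and vanishes on $[T_*,T]$.
\end{theorem}

\begin{remark}
We do not prove the energy equality for all the solutions of \cite{L98,FNP}, because the known a priori estimates do not give $p(\vr)\in L^2(Q)$. We also do not know whether $\vr\uu\in L^2(Q)$ can be dropped from \eqref{hyp} for the values of $\gamma$ not covered by the last sentence of Corollary \ref{cor}. In Theorem \ref{thm:sharp} the pressure $\Pi$ is not a function of $\vr$. The example therefore shows that an improvement of the exponent in Theorem \ref{thm:main} would have to exploit more than the balance \eqref{KE}; it is not a barotropic counterexample.
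\end{remark}

\medskip
{\bf Organization.} Section \ref{sec:pre} introduces the obstacle problem. Theorems \ref{thm:main} and \ref{thm:kin} and Corollary \ref{cor} are proved in Section \ref{sec:main}, Theorem \ref{thm:deg} in Section \ref{sec:deg}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\medskip
{\bf Notation.} We write $[f]_s^t=f(t)-f(s)$, $(\na\uu)_{ij}=\pa_ju_i$, and $f^\eta$ for the convolution in $x$ with a standard nonnegative mollifier at scale $\eta$. The symbol $\T$ denotes $\T^d$ if $\Omega=\T^d$, and otherwise a large flat torus containing $\overline\Omega$, to which functions are extended by zero. We put $Q_\T=\T\times(0,T)$. Spatial integrals without a domain are over $\T$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$.

\section{Preliminaries}\label{sec:pre}

We use the following commutator lemma; see \cite[Lemma II.1]{DL} and \cite[Lemma 2.3]{L96}.

\begin{lemma}\label{lem:DL}
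If $f\in L^2(Q_\T)$ and $\uu\in L^2(0,T;H^1(\T))^d$, then $\di(f^\eta\uu)-\di(f\uu)^\eta\to0$ in $L^1(Q_\T)$ as $\eta\to0$.
\end{lemma}

\begin{lemma}\label{lem:cut}
There are $\chi_j\in C_c^\infty(\Omega)$ with $0\le\chi_j\le1$ and $\chi_j\to1$ pointwise, such that $|\uu||\na\chi_j|\to0$ in $L^2(Q)$ for every $\uu\in L^2(0,T;X)^d$.
\end{lemma}
\begin{proof}
On the torus take $\chi_j=1$. Otherwise let $\delta(x)$ be the distance to $\pa\Omega$, and choose $\chi_j=1$ on $\{\delta\ge2/j\}$ with $|\na\chi_j|\le Cj$. Then $|\uu||\na\chi_j|\le C\mathbf 1_{\{\delta<2/j\}}|\uu|/\delta$, and $|\uu|/\delta\in L^2(Q)$ by Hardy's inequality.
\end{proof}

Fix $k>0$ and let $\Tk\theta=\max(-k,\min(\theta,k))$. For $r\ge0$ and $n\in\R$ define
\[
\Psi_k(r,n)=\max_{|z|\le k}\Big(nz-\frac12rz^2\Big).
\]
This function is positively homogeneous of degree one, satisfies $0\le\Psi_k\le k|n|$, and increases to $n^2/(2r)$ as $k\to\infty$. If $n=r\theta$, the maximum is attained at $z=\Tk\theta$.

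We regularize $\int\Psi_k$ in the manner of Moreau and Yosida. Let $\langle v,w\rangle=\int(vw+\na v\cdot\na w)$, $A=1-\Delta$, and $\mathcal K=\{v\in H^1(\T):|v|\le k\}$. For $r,n\in L^1(\T)$ with $r\ge0$, and $0<\eps\le1$, set
\begin{equation}\label{Phi}
\Phi_\eps(r,n)=\max_{v\in\mathcal K}\left\{\int\Big(nv-\frac12rv^2\Big)-\frac\eps2\|v\|_{H^1}^2\right\}.
\end{equation}
By the direct method and strict concavity there is a unique maximizer $v=v_\eps[r,n]$. It satisfies
\begin{equation}\label{VI}
\int(n-rv)(w-v)\le\eps\langle v,w-v\rangle\qquad\forall\,w\in\mathcal K.
\end{equation}

\begin{lemma}\label{lem:obs}
Let $v=v_\eps[r,n]$ and $\tilde v=v_\eps[\tilde r,\tilde n]$, and let $\psi\in C^\infty(\T)$.
\begin{itemize}
\item[(i)] Both $|\Phi_\eps(r,n)-\Phi_\eps(\tilde r,\tilde n)|$ and $\eps\|v-\tilde v\|_{H^1}^2$ are at most $2k\|n-\tilde n\|_1+2k^2\|r-\tilde r\|_1$.
\item[(ii)] If $r,n\in L^2(\T)$, then $v\in H^2(\T)$ and
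\[
(n-rv)\na v=\eps(Av)\na v\quad\text{a.e.},\qquad \eps\|\na v\|_4^2\le Ck\big(\|n\|_2+k\|r\|_2\big).
\]
\item[(iii)] $\Phi_\eps(r,n+\eps A\psi)\to\int\Psi_k(r,n)$ as $\eps\to0$.
\item[(iv)] If $\theta\in H^1(\T)$ and $r\theta\in L^1(\T)$, then
\[
\big\|v_\eps[r,r\theta+\eps A\psi]-\Tk\theta\big\|_{H^1}\le2\|\psi-\Tk\theta\|_{H^1}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The first bound is clear from \eqref{Phi}. Adding the inequalities \eqref{VI} for $v$ and $\tilde v$ gives
\[
\eps\|v-\tilde v\|_{H^1}^2\le\int(n-\tilde n)(v-\tilde v)-\int(r-\tilde r)\tilde v(v-\tilde v)-\int r(v-\tilde v)^2,
\]
which implies the second.

(ii) We use the argument of Brezis and Stampacchia \cite{BS}. Put $f=n-rv\in L^2$. For $h>0$ the function $w_h=(1+hA)^{-1}v$ lies in $\mathcal K$ by the maximum principle, and $w_h-v=-hAw_h$. By \eqref{VI},
\[
-h\int fAw_h\le\eps\langle v,w_h-v\rangle\le\eps\langle w_h,w_h-v\rangle=-h\eps\|Aw_h\|_2^2 .
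\]
Letting $h\to0$ we find $v\in H^2$ and $\eps\|Av\|_2\le\|f\|_2$. The bound on $\na v$ follows from the Gagliardo-Nirenberg inequality $\|\na v\|_4^2\le C\|v\|_\infty\|Av\|_2$, which holds in every dimension.

Next, $\lambda=f-\eps Av\in L^2$ satisfies $\int\lambda(w-v)\le0$ for all $w\in\mathcal K$, and by density for all measurable $w$ with $|w|\le k$. The choice $w=k\operatorname{sign}\lambda$ shows that $\lambda=0$ a.e. on $\{|v|<k\}$. Since $\na v=0$ a.e. on $\{|v|=k\}$, we obtain $\lambda\na v=0$.

(iii) By (i) we may take $\psi=0$. Clearly $\Phi_\eps(r,n)\le\int\Psi_k(r,n)$. For the converse, let $z(x)$ be a measurable maximizer in the definition of $\Psi_k(r(x),n(x))$. Insert $z^\eta\in\mathcal K$ in \eqref{Phi}, and let first $\eps\to0$, then $\eta\to0$.

(iv) Up to a constant, the functional to be maximized is
\[
w\mapsto\int r\Big(\theta w-\frac12w^2\Big)-\frac\eps2\|w-\psi\|_{H^1}^2 .
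\]
Its first term is maximal over $\mathcal K$ at $\Tk\theta$. Hence the maximizer is at least as close to $\psi$ in $H^1$ as $\Tk\theta$ is. The triangle inequality concludes the proof.
\end{proof}

The function $\psi$ is there because of vacuum: on $\{r=0\}$, nothing else keeps the maximizer near $\Tk\theta$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:kin}}\label{sec:main}

The main step is a chain rule for a scalar equation on the torus.

\begin{proposition}\label{prop}
Let $\uu\in L^2(0,T;H^1(\T))^d$ and $\theta\in L^2(0,T;H^1(\T))$. Let $r\ge0$ and $n=r\theta$ belong to $L^2(Q_\T)$, with representatives that lie in $L^1(\T)$ for every $t\in[0,T]$ and are continuous in $\mathcal D'(\T)$. Suppose that
\[
\pa_tr+\di(r\uu)=a,\qquad\pa_tn+\di(n\uu)=\di F+b,
\]
where $F\in L^2(Q_\T)^d$ and $a,b\in L^1(Q_\T)$. Then, for every $t\in[0,T]$,
\begin{equation}\label{chain}
\Big[\int\Psi_k(r,n)\Big]_0^t=\mathcal W(\Tk\theta),\qquad\text{where}\quad\mathcal W(w)=\int_0^t\!\!\int\Big(bw-\frac12aw^2-F\cdot\na w\Big).
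\end{equation}
\end{proposition}

We prove it in the next three subsections.

\subsection{The regularized energy}
Fix $\psi\in C^\infty(\T\times[0,T])$ and put
\[
n_\eps=n+\eps A\psi,\qquad e=\pa_tA\psi+\di(\uu A\psi)\in L^2(Q_\T).
\]
By Lemma \ref{lem:DL},
\[
\pa_tr^\eta=-\di(r^\eta\uu)+a_\eta,\qquad\pa_tn_\eps^\eta=-\di(n_\eps^\eta\uu)+\di F^\eta+b_\eta,
\]
where $a_\eta\to a$ and $b_\eta\to b+\eps e$ in $L^1(Q_\T)$ as $\eta\to0$. The right-hand sides are in $L^1(Q_\T)$. Hence $(r^\eta,n_\eps^\eta)$ is absolutely continuous on $[0,T]$, and differentiable a.e., with values in $L^1(\T)^2$. By Lemma \ref{lem:obs}(i), $\Phi_\eps(r^\eta,n^\eta_\eps)$ is absolutely continuous too.

Put
\[
v_{\eps,\eta}(s)=v_\eps[r^\eta(s),n_\eps^\eta(s)],\qquad v_\eps(s)=v_\eps[r(s),n_\eps(s)].
\]
Lemma \ref{lem:obs}(i) shows that these are measurable in $s$ and that
\begin{equation}\label{conv}
v_{\eps,\eta}\to v_\eps\quad\text{in }L^2(0,T;H^1(\T))\quad\text{as }\eta\to0 .
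\end{equation}
Let $s_0\in(0,T)$ be a time at which $\Phi_\eps(r^\eta,n_\eps^\eta)$ and $(r^\eta,n_\eps^\eta)$ are differentiable, and let $v=v_{\eps,\eta}(s_0)$. The function
\[
s\mapsto\Phi_\eps(r^\eta(s),n_\eps^\eta(s))-\int\Big(n_\eps^\eta(s)v-\frac12r^\eta(s)v^2\Big)+\frac\eps2\|v\|_{H^1}^2
\]
is nonnegative and vanishes at $s_0$, so its derivative there is zero. Thus, for a.e. time,
\[
\frac d{ds}\Phi_\eps(r^\eta,n_\eps^\eta)=\int\Big(v_{\eps,\eta}\,\pa_tn_\eps^\eta-\frac12v_{\eps,\eta}^2\,\pa_tr^\eta\Big).
\]
Inserting the equations and integrating by parts, we get
\begin{equation}\label{AB}
\begin{aligned}
\big[\Phi_\eps(r^\eta,n_\eps^\eta)\big]_0^t&=\int_0^t\!\!\int(n_\eps^\eta-r^\eta v_{\eps,\eta})\,\uu\cdot\na v_{\eps,\eta}
+\int_0^t\!\!\int\Big(b_\eta v_{\eps,\eta}-\frac12a_\eta v_{\eps,\eta}^2-F^\eta\cdot\na v_{\eps,\eta}\Big)\\
&=:(A)+(B).
\end{aligned}
\end{equation}

\subsection{Estimate of $(A)$}
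Define
\[
Z_\eps(v)=\eps\Big(\na v\otimes\na v-\frac12\big(|\na v|^2+v^2\big)\bI\Big).
\]
For a.e. time and $v=v_{\eps,\eta}$, Lemma \ref{lem:obs}(ii) and an integration by parts give
\[
\int(n_\eps^\eta-r^\eta v)\,\uu\cdot\na v=\eps\int(Av)\,\uu\cdot\na v=\int Z_\eps(v):\na\uu .
\]
The second equality holds for smooth $\uu$ because $v\in H^2$. It extends to $\uu\in H^1$ because $\eps(Av)\na v=(n^\eta_\eps-r^\eta v)\na v$ and $Z_\eps(v)$ both belong to $L^2(\T)$.

By Lemma \ref{lem:obs}(ii) again,
\begin{equation}\label{Zbound}
\|Z_\eps(v_{\eps,\eta})\|_{L^2(Q_\T)}\le Ck\big(\|n\|_{L^2(Q_\T)}+\|A\psi\|_{L^2(Q_\T)}+k\|r\|_{L^2(Q_\T)}+k\big),
\end{equation}
uniformly in $\eta$ and $\eps$. By \eqref{conv}, $Z_\eps(v_{\eps,\eta})\to Z_\eps(v_\eps)$ in $L^1(Q_\T)$, hence weakly in $L^2(Q_\T)$, and $Z_\eps(v_\eps)$ also satisfies \eqref{Zbound}.

Put $\delta=\|\psi-\Tk\theta\|_{L^2(0,T;H^1)}$. Lemma \ref{lem:obs}(iv) gives
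\begin{equation}\label{close}
\|v_\eps-\Tk\theta\|_{L^2(0,T;H^1)}\le2\delta\qquad\text{for all }\eps .
\end{equation}
Therefore $\|Z_\eps(v_\eps)\|_{L^1(Q_\T)}=O(\eps)$. Together with \eqref{Zbound}, this shows that $Z_\eps(v_\eps)\rightharpoonup0$ in $L^2(Q_\T)$. Since $\na\uu\in L^2(Q_\T)$,
\begin{equation}\label{A0}
\lim_{\eps\to0}\lim_{\eta\to0}(A)=0 .
\end{equation}

\subsection{Estimate of $(B)$ and proof of Proposition \ref{prop}}
From \eqref{conv} and $|v_{\eps,\eta}|\le k$ we obtain
\[
\lim_{\eta\to0}(B)=\mathcal W(v_\eps)+\eps\int_0^t\!\!\int ev_\eps=\mathcal W(v_\eps)+O(\eps).
\]
By Lemma \ref{lem:obs}(i) and (iii), applied at the times $0$ and $t$, the left-hand side of \eqref{AB} tends to $[\int\Psi_k(r,n)]_0^t$ as first $\eta\to0$ and then $\eps\to0$. Hence \eqref{close} and \eqref{A0} yield
\[
\bigg|\Big[\int\Psi_k(r,n)\Big]_0^t-\mathcal W(\Tk\theta)\bigg|\le\sup\Big\{|\mathcal W(w)-\mathcal W(\Tk\theta)|:\ |w|\le k,\ \|w-\Tk\theta\|_{L^2(0,T;H^1)}\le2\delta\Big\}.
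\]
By dominated convergence, $\mathcal W$ is continuous on $\{|w|\le k\}$ for the norm of $L^2(0,T;H^1)$. The supremum therefore tends to $0$ with $\delta$. As $\psi$ is arbitrary, $\delta$ can be made as small as we like, and \eqref{chain} follows. \qed

\subsection{Conclusion of the Proof of Theorem \ref{thm:kin}}
Let $\chi=\chi_j$ be given by Lemma \ref{lem:cut}, and let $\bF_i$ be the $i$-th row of $\bF$. We apply Proposition \ref{prop} with
\[
r=\chi\vr,\quad\theta=u_i,\quad F=\chi\bF_i,\quad a=\mm\cdot\na\chi,\quad b=(m_i\uu-\bF_i)\cdot\na\chi+\chi g_i .
\]
Since $m_i\Tk u_i-\frac12\vr(\Tk u_i)^2=\Psi_k(\vr,m_i)$, the result is
\begin{align*}
\Big[\int_\Omega\chi\Psi_k(\vr,m_i)\Big]_0^t&=\int_0^t\!\int_\Omega\chi\big(g_i\Tk u_i-\bF_i\cdot\na\Tk u_i\big)\\
&\quad+\int_0^t\!\int_\Omega\big(\Psi_k(\vr,m_i)\uu-(\Tk u_i)\bF_i\big)\cdot\na\chi .
\end{align*}
The last integrand is bounded by $(k|\mm|+|\bF|)|\uu||\na\chi_j|$, so its integral vanishes as $j\to\infty$. Thus
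\[
\Big[\int_\Omega\Psi_k(\vr,m_i)\Big]_0^t=\int_0^t\!\int_\Omega\big(g_i\Tk u_i-\mathbf 1_{\{|u_i|<k\}}\bF_i\cdot\na u_i\big).
\]
Let $k\to\infty$, using monotone convergence on the left and dominated convergence on the right. Summing over $i$ gives \eqref{KE}. For \eqref{icNS}, take $\bF=\nu(\vr)\D\uu-P\bI$ and $\bg=0$, and use $\di\uu=0$. \qed

\subsection{Conclusion of the Proof of Theorem \ref{thm:main}}\label{sub:int}
We apply Theorem \ref{thm:kin} with $\bF=\bS-p(\vr)\bI$ and $\bg=0$. It remains to show that
\begin{equation}\label{int}
\Big[\int_\Omega\HH(\vr)\Big]_0^t=-\int_0^t\!\int_\Omega p(\vr)\di\uu .
\end{equation}
This is the standard renormalization of \cite{DL}; we give the details. The negative part of $p$ is bounded, and its potential is at most $C(1+\vr)$ in absolute value. Treating the two parts of $p$ separately, we may therefore assume $p\ge0$.

Test the continuity equation with $\chi_j\phi$, where $\phi\in C^\infty(\T)$. Since $\vr\,\uu\cdot\na\chi_j\to0$ in $L^1(Q)$, we find
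\[
\Big[\int\vr\phi\Big]_0^t=\int_0^t\!\!\int\vr\uu\cdot\na\phi\qquad\forall\,t\in[0,T].
\]
So the continuity equation holds on $\T$. By Lemma \ref{lem:DL}, $\pa_t\vr^\eta+\di(\vr^\eta\uu)=a_\eta$ with $a_\eta\to0$ in $L^1(Q_\T)$.

Choose $\zeta_j\in C_c^\infty(0,\infty)$ with $0\le\zeta_j\uparrow1$, and set
\begin{equation}\label{Pj}
p_j=\zeta_jp,\qquad\HH_j(z)=z\int_1^z\frac{p_j(y)}{y^2}\,dy .
\end{equation}
Then $\HH_j\in C^1([0,\infty))$ has a bounded derivative, and $z\HH_j'(z)-\HH_j(z)=p_j(z)$. Hence
\[
\Big[\int\HH_j(\vr^\eta)\Big]_0^t=\int_0^t\!\!\int\big(\HH_j'(\vr^\eta)a_\eta-p_j(\vr^\eta)\di\uu\big).
\]
Letting $\eta\to0$ gives \eqref{int} for $\HH_j$ and $p_j$. As $j\to\infty$, $\HH_j\to\HH$ increasingly on $[1,\infty)$ and boundedly on $[0,1]$, while $0\le p_j(\vr)\le p(\vr)\in L^2(Q)$. This proves \eqref{int}. Adding \eqref{int} to \eqref{KE} gives \eqref{EE}. \qed

\subsection{Proof of Corollary \ref{cor}}
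In case (i), \eqref{hyp} is immediate. In case (ii) only $\vr\uu\in L^2(Q)$ needs to be checked. Put
\[
c=\frac{q-1}{q+1},\qquad \ell=\frac{2(q-1)}{q-3}.
\]
Then $H^1\subset L^\ell$, since $\ell=6$ if $d=3$ and $\ell<\infty$ if $d=2$. Write $\vr^2|\uu|^2=\vr^{1+c}(\vr|\uu|^2)^{1-c}|\uu|^{2c}$ and note that $1+c=q(1-c)$. H\"older's inequality gives
\[
\int_\Omega\vr^2|\uu|^2\le\|\vr\|_q^{q(1-c)}\,\|\sqrt\vr\,\uu\|_2^{2(1-c)}\,\|\uu\|_\ell^{2c}.
\]
The right-hand side is integrable in time, again by H\"older's inequality. \qed

\section{Proof of Theorem \ref{thm:deg}}\label{sec:deg}

Write $p=\vr^\gamma$ and $\sigma=\na\sqrt\vr$. Under any of the hypotheses of the theorem,
\begin{equation}\label{pL2}
\vr^{\gamma-\frac12}\in L^2(Q).
\end{equation}
For $d=2$ this holds because $\vr\in L^\infty(0,T;L^q)$ for every finite $q$. For $d=3$, Sobolev's inequality gives
\[
\int_Q\vr^{\gamma+2}\le\|\vr^{\gamma/2}\|_{L^2(0,T;L^6)}^2\,\|\vr\|_{L^\infty(0,T;L^3)}^2<\infty,
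\]
and $2\gamma-1\le\gamma+2$ when $\gamma\le3$. For $\gamma>3$, \eqref{pL2} is assumed.

By Definition \ref{def:ren}(i), $\vr$ and $\mm$ belong to $L^1(0,T;W^{1,1})$, and
\[
\na p\in L^1(Q),\qquad\di\mm=\sqrt\vr\tr\bG+2\sqrt\vr\,\uu\cdot\sigma\in L^1(Q).
\]
We shall repeatedly differentiate Lipschitz functions of $(\vr,\mm)$ that are $C^1$ where $\vr>0$ and vanish where $\vr=0$. For a.e. time, the composition belongs to $W^{1,1}$. Its gradient vanishes a.e. on $\{\vr=0\}$, and on $\{\vr>0\}$ it is given by the usual chain rule with
\[
\na\vr=2\sqrt\vr\,\sigma,\qquad\na\uu=\bG/\sqrt\vr .
\]
This follows from the absolute continuity of Sobolev functions on almost every line.

Finally, $K(t)$ is the supremum of $\int(\mm\cdot\mathbf v-\frac12\vr|\mathbf v|^2)$ over smooth $\mathbf v$, so it is lower semicontinuous in $t$. Hence $K(t)<\infty$ for every $t\in[0,T]$, and $\mm(t)=0$ a.e. on $\{\vr(t)=0\}$. Likewise $\vr(t)\in L^\gamma$ for every $t$. We put $\uu(t)=\mm(t)/\vr(t)$ where $\vr(t)>0$.

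\subsection{Elimination of the measures $R_\varphi$}
Fix $h\in C_c^\infty(0,\infty)$ and $\beta\in C_c^\infty(\R^d)$. The function $H(r,w)=h(r)\beta(w/r)$, extended by zero, belongs to $C_c^\infty(\R^{1+d})$. We claim that, for every $t\in[0,T]$,
\begin{equation}\label{HJ}
\Big[\int h(\vr)\beta(\uu)\Big]_0^t=\int_0^t\!\!\int J,
\end{equation}
where
\[
J=-h'(\vr)\beta(\uu)\di\mm-\frac{h(\vr)}\vr\beta'(\uu)\cdot\big(\bG\sqrt\vr\,\uu+\na p\big)-\nu_0\sqrt\vr\,\na\Big(\frac{h(\vr)}\vr\beta'(\uu)\Big):\bG^s .
\]

Let $\xi\in C_c^\infty(\R^d)$ be radially nonincreasing and equal to $1$ on the unit ball. For $L\ge1$ put
\[
\varphi_L(z)=z\,\xi(z/L),\qquad\ww=\vr\varphi_L(\uu).
\]
Then $|\varphi_L'|\le C$, $|\varphi_L''|\le C/L$, and $|\varphi_L(z)-z|\le|z|^2/L$. In particular
\begin{equation}\label{wm}
\|\ww-\mm\|_{L^\infty(0,T;L^1)}\le C/L .
\end{equation}
We apply Definition \ref{def:ren}(iii) to the components of $\varphi_L$ and expand $\di(\ww\otimes\uu)$ by the chain rule. This gives
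\[
\pa_t\ww=-\mathbf b+\nu_0\di\bF+R,
\]
where $R$ is a measure of total variation at most $C/L$, and
\[
\mathbf b=\varphi_L(\uu)\di\mm+\varphi_L'(\uu)\big(\bG\sqrt\vr\,\uu+\na p\big)\in L^1(Q),\qquad\bF=\sqrt\vr\,\varphi_L'(\uu)\bG^s .
\]

Let $U=(\vr,\ww)$. Mollify $U$ in $x$ at scale $\eta$ and also in time, and apply the classical chain rule to $H$. Then remove the time mollification, using that $U^\eta\in L^\infty(0,T;C^1)$. For a.e. $s<t$ we obtain
\[
\bigg|\Big[\int H(U^\eta)\Big]_s^t-\int_s^t\!\!\int I_\eta\bigg|\le\|H_w\|_{L^\infty}\|R\|\le\frac CL,
\]
where
\[
I_\eta=-H_r(U^\eta)\di\mm^\eta-H_w(U^\eta)\cdot\mathbf b^\eta-\nu_0\na\big(H_w(U^\eta)\big):\bF^\eta .
\]
By \eqref{wm}, we may replace $\ww^\eta$ with $\mm^\eta$ in the bracket at the cost of another $C/L$. The bracket is then continuous in $s$ and $t$. Hence
\begin{equation}\label{etaL}
\bigg|\Big[\int H(\vr^\eta,\mm^\eta)\Big]_0^t-\int_0^t\!\!\int I_\eta\bigg|\le\frac CL\qquad\forall\,t\in[0,T],
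\end{equation}
with $C$ independent of $\eta$ and $L$.

Now let $\eta\to0$. The first two terms of $I_\eta$ converge in $L^1(Q)$. For the third, note that $|\na U|+|\bF|\le C_L\sqrt\vr\,(|\sigma|+|\bG|)$. By the Cauchy-Schwarz inequality,
\[
|\na U^\eta|\,|\bF^\eta|\le C_L\,\vr^\eta\,\big(|\sigma|^2+|\bG|^2\big)^\eta .
\]
Since $H$ has compact support, the third term is bounded by $C_L(|\sigma|^2+|\bG|^2)^\eta$, which converges in $L^1(Q)$. The term itself converges a.e., and hence in $L^1(Q)$.

Write $\varphi_L$ for $\varphi_L(\uu)$. We have
\[
H_w(U)=\frac{h(\vr)}{\vr}\beta'(\varphi_L),\qquad H_r(U)+H_w(U)\cdot\varphi_L=h'(\vr)\beta(\varphi_L).
\]
So the limit of $I_\eta$ is
\[
J_L=-h'\beta(\varphi_L)\di\mm-\frac h\vr\beta'(\varphi_L)\cdot\varphi_L'\big(\bG\sqrt\vr\,\uu+\na p\big)-\nu_0\sqrt\vr\,\na\Big(\frac h\vr\beta'(\varphi_L)\Big):\varphi_L'\bG^s .
\]
As $L\to\infty$, $J_L\to J$ a.e. Moreover, uniformly in $L$,
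\[
|J_L|\le C\big(|\di\mm|+|\na p|+\vr|\uu|^2+|\sigma|^2+|\bG|^2\big)\in L^1(Q).
\]
Thus \eqref{HJ} follows from \eqref{etaL}.

\subsection{The kinetic energy}
Write $h(r)=rg(r)$, and let $\pi_g(r)=\int_0^rg(z)\gamma z^{\gamma-1}dz$. Omitting the arguments $\vr$ and $\uu$, the chain rule gives
\begin{gather*}
\di(h\beta\uu)=h'\beta\,\uu\cdot\na\vr+\frac h{\sqrt\vr}\big(\beta'\cdot\bG\uu+\beta\tr\bG\big),\\
\di(\pi_g\beta')=g\beta'\cdot\na p+\frac{\pi_g}{\sqrt\vr}\tr(\beta''\bG),\qquad
\sqrt\vr\,\na(g\beta')=2\vr g'\,\beta'\otimes\sigma+g\beta''\bG .
\end{gather*}
The two divergences have zero integral over $\T^d$. Adding them to $J$ in \eqref{HJ}, we find
\[
\Big[\int\vr g\beta\Big]_0^t=\int_0^t\!\!\int\bigg\{\frac{\pi_g}{\sqrt\vr}\tr(\beta''\bG)-\nu_0g\,(\beta''\bG):\bG^s-\vr g'\Big(\sqrt\vr\,\beta\tr\bG+2\nu_0(\beta'\otimes\sigma):\bG^s\Big)\bigg\}.
\]
Take $g=g_j$ with $0\le g_j\le1$, $g_j=1$ on $[1/j,j]$, and $|rg_j'(r)|\le C$. Then $\vr g_j'(\vr)\to0$ boundedly, and $\pi_{g_j}(\vr)\to\vr^\gamma$ with $0\le\pi_{g_j}(\vr)\le\vr^\gamma$. By \eqref{pL2} and dominated convergence,
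\[
\Big[\int\vr\beta(\uu)\Big]_0^t=\int_0^t\!\!\int\Big\{\vr^{\gamma-\frac12}\tr\big(\beta''(\uu)\bG\big)-\nu_0\big(\beta''(\uu)\bG\big):\bG^s\Big\}.
\]
Finally take $\beta(z)=\frac12|z|^2\xi(z/k)$ and let $k\to\infty$. Then $\beta(z)$ increases to $\frac12|z|^2$, and $\beta''\to\bI$ boundedly. We arrive at
\begin{equation}\label{Kd}
[K]_0^t=\int_0^t\!\!\int\Big(\vr^{\gamma-\frac12}\tr\bG-\nu_0|\bG^s|^2\Big).
\end{equation}

\subsection{Conclusion of the Proof of Theorem \ref{thm:deg}}
Let $p_j,\HH_j$ be as in \eqref{Pj}, and put $\kappa_j(z)=\HH_j(z)/z$. This function is bounded, and $\kappa_j'(z)=p_j(z)/z^2$ has compact support in $(0,\infty)$. Since
\[
|\kappa_j'(\vr)|\,|\mm|\,|\na\vr|\le C_j|\sqrt\vr\,\uu|\,|\sigma|,
\]
the product rule on lines shows that $\kappa_j(\vr)\mm\in L^1(0,T;W^{1,1})$. From $\HH_j'=\kappa_j+p_j/z$ we then get
\[
\HH_j'(\vr)\di\mm=\di\big(\kappa_j(\vr)\mm\big)+\frac{p_j(\vr)}{\sqrt\vr}\tr\bG .
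\]
Because $\pa_t\vr=-\di\mm\in L^1(Q)$, it follows that
\[
\Big[\int\HH_j(\vr)\Big]_0^t=-\int_0^t\!\!\int\frac{p_j(\vr)}{\sqrt\vr}\tr\bG .
\]
We let $j\to\infty$ as in Subsection \ref{sub:int}, using \eqref{pL2}, and obtain
\[
\Big[\int\HH(\vr)\Big]_0^t=-\int_0^t\!\!\int\vr^{\gamma-\frac12}\tr\bG .
\]
Adding \eqref{Kd} gives \eqref{EEd}. The existence statement follows from the theorem of \cite{LV} quoted in the introduction. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The example is Rayleigh's collapsing cavity \cite{Ray}, with a density that degenerates at the cavity wall and a force that localizes the pressure. Fix $b\in(0,\frac16)$ with $q+2b<2$, and put $a=\frac13-2b$. Constants in this section may depend on $b$.

\subsection{The flow}
For $0<V\le1$ let
\[
M(V)=\int_0^1z^a(z+V)^{-4/3}dz .
\]
Then $M(V)\approx V^{-2b}$ and $|M'(V)|\le CM(V)/V$. Solve $\dot V=-M(V)^{-1/2}$ with $V(0)=1$. We have
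\begin{equation}\label{V}
|\dot V|\approx V^b,\qquad\ddot VM+\frac12\dot V^2M'=0,\qquad|\ddot V|\le CV^{2b-1}.
\end{equation}
So $V$ reaches $0$ at a finite time $T_*$, and $dt\approx V^{-b}|dV|$.

Let $\zeta$ be smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[\frac52,\infty)$. For $t<T_*$ set
\[
z=|x|^3-V(t),\qquad\vr=z^a\mathbf 1_{\{0<z<1\}},\qquad\uu=\frac{\dot V\,\zeta(|x|)\,x}{3\max(|x|^3,V)} .
\]
In the shell $\{0<z<1\}$ we have $\di\uu=0$ and $\pa_tz+\uu\cdot\na z=0$. Hence the continuity equation holds. Also
\[
K=\frac{2\pi}{27}\dot V^2M(V)=\frac{2\pi}{27},\qquad\|\na\uu\|_{L^2(\Omega)}^2\le\frac{C\dot V^2}V\le CV^{2b-1}.
\]
As $\int_0^1V^{b-1}dV<\infty$, we get $\uu\in L^2(0,T_*;H^1_0(\Omega))$.

\subsection{The pressure and the force}
In the shell, the acceleration is radial and equals $\frac13\ddot V|x|^{-2}-\frac29\dot V^2|x|^{-5}$. Define
\[
\Pi_0=\int_z^1y^a\Big(\frac{\ddot V}9(y+V)^{-4/3}-\frac{2\dot V^2}{27}(y+V)^{-7/3}\Big)dy\qquad\text{for }0<z<1,
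\]
and $\Pi_0=0$ elsewhere. At $z=0$ the integral equals $\frac19(\ddot VM+\frac12\dot V^2M')=0$, so $\Pi_0$ is continuous. Therefore
\[
\pa_t(\vr\uu)+\di(\vr\uu\otimes\uu)+\na\Pi_0=0\qquad\text{in }\Omega\times(0,T_*).
\]
By \eqref{V},
\[
|\Pi_0|+z|\pa_z\Pi_0|\le CV^{2b-1}z^{-2b}\qquad\text{for }0<z<1.
\]

Put $Y=V^{1-b}$, $\Pi=\zeta(z/Y)\Pi_0$ and $\bg=\na(\Pi-\Pi_0)$. Then \eqref{general} holds for $t<T_*$ with $\bF=-\Pi\,\bI$, and $\Pi\di\uu=0$. Since $dx=\frac{4\pi}3dz$ for radial functions, and $2bq<1$,
\[
\int_\Omega|\Pi|^qdx\le CV^{(2b-1)q}\,Y^{1-2bq}\le CV^{1-q-b}.
\]
This is integrable in time because $q+2b<2$.

The force is supported in $\{2Y\le z\le1\}$. There $|x|^3\le2z$, so $|\bg|\le CV^{2b-1}z^{-\frac13-2b}$. With $\mathbf f=\bg/\vr$ in the shell and $\mathbf f=0$ elsewhere,
\[
\|\sqrt\vr\,\mathbf f\|_{L^2(\Omega)}\le CV^{2b-1}\Big(\int_Y^\infty z^{-1-2b}dz\Big)^{1/2}\le CV^{b-1+b^2}.
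\]
This is integrable in time as well, since $\int_0^1V^{b^2-1}dV<\infty$. In particular $(1+|\uu|)|\bg|\in L^1$.

\subsection{Conclusion of the Proof of Theorem \ref{thm:sharp}}
Theorem \ref{thm:kin} applies on every interval $[0,t]$ with $t<T_*$. Since $K$ is constant there and $\bF:\na\uu=0$, it gives $\int_\Omega\bg\cdot\uu\,dx=0$ for a.e. $t<T_*$.

As $t\uparrow T_*$, we have $\vr\to\vr_*=|x|^{3a}\mathbf 1_{\{|x|<1\}}$ in $L^1(\Omega)$. Also $\vr\uu\to0$ in $L^1(\Omega)$, because $|\vr\uu|\le|\dot V||x|^{-2}$. Fix $T>T_*$, and for $T_*\le t\le T$ set $\vr=\vr_*$, $\uu=0$, $\Pi=0$ and $\bg=0$. The density and the momentum are continuous in $L^1(\Omega)$, and all fluxes and the force belong to $L^1(Q)$. So \eqref{general} holds across $t=T_*$. Finally, $K=2\pi/27$ on $[0,T_*)$ and $K=0$ on $[T_*,T]$. \qed

\end{document}
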